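# The Markov Switching Multi-fractal models as tree models with arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Markov Switching Multi-fractal model (MSM) is equivalent to a directed polymer on a random tree, in the sense of a two-sided inequality between Laplace transforms. The constants do not depend on the number of levels, the temperature or the distributions of the multipliers. These distributions may change from level to level and need not have any moments. We obtain the fractional moments of the partition function up to constant factors, and the free energy of all four phases up to a bounded error. In the spin-glass phase the MSM differs from the Random Energy Model by a logarithmic term. We also solve a model with non-logarithmic correlations and treat continuous branching.

## I. Introduction

Derrida's Random Energy Model (REM) [1] and the directed polymer on a tree [2] are the basic solvable examples of a freezing transition. The same transition was predicted for logarithmically correlated energies in Euclidean space [3].

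On trees the transition is understood in detail for general disorder [4–7]. There is a corresponding theory for Gaussian fields [8,9], where comparison inequalities such as Kahane's [10] are available. For stationary non-Gaussian cascades, non-degeneracy, moments and scaling were studied in [11–14]. Critical or extremal behavior has been obtained for particular non-Gaussian fields by methods adapted to each of them, for example in [15,16].

The MSM of Calvet and Fisher [17,18] is stationary, has general disorder and has no tree structure. Saakian [19] argued that it has the free energy of the REM and found four phases. He matched the exponential orders of integer moments and assumed that this determines the free energy. Fractional moments were left open.

In this article we replace that assumption by an inequality, Theorem 1, which holds at every finite size and for every nonnegative function of the multipliers. It shows that the free energy, or the ground state energy, of the MSM is tight around a given centering if and only if the same is true on the tree. To our knowledge no such comparison was known for stationary cascades with arbitrary disorder.

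The closest earlier results concern percolation on trees. Lyons [20] bounded survival probabilities by an effective conductance, Marchal [21] sharpened his bound, and Ref. [22] gave a Markov chain version. Pemantle and Peres [23,24] compared different trees for arbitrary target sets. Theorem 1 gives bounds of the Lyons–Marchal form when the levels are not nested.

We now define the model. Each level $l=1,\dots,k$ carries a variable $\epsilon^l_t$, and the initial values are independent. At each time step, independently for each level, this variable is redrawn from its initial distribution with probability

$$\gamma_l=1-\exp(-ab^{l-k}),\qquad a>0,\quad b>1.\tag{1}$$

The volatility at inverse temperature $\beta>0$ is

$$u_t=e^{\beta X(t)},\qquad X(t)=\sum_{l=1}^k\epsilon^l_t .\tag{2}$$

The returns are $x_tu_t$, with independent normal $x_t$ of variance $J^2>0$, centered unless stated otherwise. We put $V=k\ln b$ and $T=\lceil e^V\rceil$, and study

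$$S(\beta)=\sum_{t=1}^Tu_t,\qquad Z=\sum_{t=1}^Tx_tu_t.\tag{3}$$

Normalizing the multipliers to mean one would only rescale these sums. Brackets $\langle\cdot\rangle$ denote the average over all randomness.

## II. The statistical physics of switching models

### A. General distribution and general switching

For each level $l$, take a probability space $(\Omega_l,\pi_l)$ and a random partition of $\{1,\dots,T\}$ into intervals, called cells. The joint law of the $k$ partitions is arbitrary. Given the partitions, each cell of level $l$ receives an independent label with law $\pi_l$.

Let $\omega(t)=(\omega_1(t),\dots,\omega_k(t))$ be the labels of the cells containing $t$. Its law is $\pi=\pi_1\times\dots\times\pi_k$. We write $E$ for integration with respect to $\pi$, and $E_l$ for integration over $\omega_l$ alone. For a measurable $U(\omega)\in[0,\infty]$ define

$$S(U)=\sum_{t=1}^TU(\omega(t)),\qquad G(U)=\langle e^{-S(U)}\rangle.\tag{4}$$

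Only two features of the switching will matter. Let $N_l$ be the number of pieces into which levels $1,\dots,l$ together cut the window. Let $q_l$ be the probability that two independent uniform times lie in the same cell of level $l$. We assume that there are numbers $1=n_0\le n_1\le\dots\le n_k$ and $A,B\ge1$ such that

$$\langle N_l\rangle\le An_l,\qquad T\le An_k,\qquad q_l\le B/n_l.\tag{5}$$

For the MSM,

$$\langle N_l\rangle\le1+T\sum_{j\le l}ab^{j-k},\qquad q_l\le\frac1T\sum_{r\in\mathbb Z}e^{-|r|ab^{l-k}}\le\frac{1+2b^{k-l}/a}{T}.$$

Since $b^k\le T\le2b^k$, Eq. (5) holds with

$$n_l=b^l,\qquad A=2+\frac{2ab}{b-1},\qquad B=1+\frac2a.\tag{6}$$

The cascade on a regular tree satisfies Eq. (5) with $A=B=1$.

### B. The corresponding tree model

Start from an unlabeled root. Each vertex of generation $l-1$ has an independent number of children, geometric on $\{1,2,\dots\}$ with mean $b_l=n_l/n_{l-1}$. Each vertex of generation $l$ has an independent label with law $\pi_l$.

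Let $S_*(U)$ be the sum of $U$ over the label sequences of all branches of length $k$. Define $y\in[0,\infty]$ by

$$G_*(U)=\langle e^{-S_*(U)}\rangle=\frac1{1+y}.\tag{7}$$

The offspring generating function $\psi$ satisfies $1/\psi(s)-1=b_l(1/s-1)$. Hence $y=y_0$, where the functions $y_l(\omega_1,\dots,\omega_l)$ obey

$$y_k=e^U-1,\qquad y_{l-1}=b_l\left(\frac1{E_l[(1+y_l)^{-1}]}-1\right).\tag{8}$$

**Theorem 1.** *Under Eq. (5), for all label laws and all $U$,*

$$e^{-2Ay}\le G(U)\le\frac{B}{B+y}.\tag{9}$$

*In particular,*

$$\frac{1-G_*}{B}\le1-G\le2A(1-G_*),\qquad G\le BG_*.\tag{10}$$

Eq. (10) follows from Eq. (9), using $1-e^{-2Ay}\le A(1-e^{-2y})\le2Ay/(1+y)$.

We prove Eq. (9) in the next two subsections. By monotone convergence in $G$ and $G_*$, we may assume that $U$ is bounded.

### C. The upper bound

We use a weighted second moment, as in [20]. Put $f_l=1/(1+y_l)$ and

$$h_0=1,\qquad h_l=h_{l-1}\frac{f_l}{E_lf_l},\qquad g_l=n_ly_lh_l.\tag{11}$$

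Under $\pi$ the sequence $h_l$ is a martingale. Eq. (8) gives

$$n_l(1+y_l)h_l=\frac{n_lh_{l-1}}{E_lf_l}=(n_l+n_{l-1}y_{l-1})h_{l-1}.$$

This says that $d_l\equiv g_l-g_{l-1}=-n_l(h_l-h_{l-1})$. Thus $g_l$ is also a martingale, with $g_0=y$. Orthogonality of martingale increments yields

$$E[g_kh_k]+\sum_{l=1}^k\frac{E[d_l^2]}{n_l}=y.\tag{12}$$

Given the process $\omega$, mark each time $t$ independently with probability $1-e^{-U(\omega(t))}$. Then $G$ is the probability that no time is marked. Define

$$W=\frac{n_k}{T}\sum_{t\ \mathrm{marked}}(e^Uh_k)(\omega(t)).\tag{13}$$

Its conditional mean is $T^{-1}\sum_tg_k(\omega(t))$, so $\langle W\rangle=y$. Its conditional variance has average $(n_k/T)E[g_kh_k]$. Here $n_k/T\le B$, because $1/T\le q_k$.

For the variance of the conditional mean, fix the partitions and consider $d_l(\omega(t))\,d_m(\omega(t'))$ with $m\le l$. Average first over the label of the level-$l$ cell containing $t$. The result is zero unless $m=l$ and $t'$ lies in that cell. In the remaining case the mean of the product is at most $E[d_l^2]$, by the Cauchy–Schwarz inequality. Therefore, by Eqs. (5) and (12),

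$$\operatorname{Var}W\le BE[g_kh_k]+\sum_lq_lE[d_l^2]\le By.\tag{14}$$

For $y>0$ we get $1-G\ge\langle W\rangle^2/\langle W^2\rangle\ge y/(B+y)$, which is the upper bound. The case $y=0$ is trivial.

### D. The lower bound

We change the measure along the time axis. The idea comes from the entropy proofs of Sidorenko's inequality [25,26]. We use a second recursion, which for integer $b_l$ describes a deterministic tree [23]:

$$z_k=U,\qquad z_{l-1}=-b_l\ln E_le^{-z_l},\qquad z=z_0.\tag{15}$$

Define a martingale of probability densities by $\rho_0=1$ and $\rho_l=\rho_{l-1}e^{-z_l}/E_le^{-z_l}$, and write $\rho=\rho_k$. Let $H(f)=E[f\ln f]$ and

$$H_l=H(\rho_l)-H(\rho_{l-1})=E[\rho\ln(\rho_l/\rho_{l-1})]\ge0.$$

Since $n_l\ln(\rho_l/\rho_{l-1})=n_{l-1}z_{l-1}-n_lz_l$, summing over $l$ gives

$$\sum_ln_lH_l+n_kE[\rho U]=z.\tag{16}$$

Fix the partitions. Let $D_t$ be the set of levels at which a cell begins at time $t$, so that $D_1$ contains all levels. Under the original law $P$, step $t$ redraws the coordinates in $D_t$ from $\pi$. Let $E_D$ denote integration over the coordinates in $D$, and define

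$$\frac{dQ}{dP}=\prod_{t=1}^T\frac{\rho}{E_{D_t}\rho}(\omega(t)).\tag{17}$$

Each factor has mean one given the past, so $Q$ is a probability measure. Under $Q$, step $t$ redraws the coordinates in $D_t$ from the conditional law of $\rho\pi$ given the other coordinates. Consequently $\omega(t)$ has law $\rho\pi$ at every time.

The $Q$-mean of the logarithm of the $t$-th factor is therefore $H(\rho)-H(E_{D_t}\rho)$. It vanishes if $D_t$ is empty. Otherwise put $m=\min D_t$. The function $\rho_{m-1}$ is a conditional expectation of $E_{D_t}\rho$, so Jensen's inequality gives

$$H(\rho)-H(E_{D_t}\rho)\le H(\rho)-H(\rho_{m-1})=\sum_{l\ge m}H_l.$$

Exactly $N_l$ times $t$ have $\min D_t\le l$. Another application of Jensen's inequality gives

$$\int e^{-S}dP=\int e^{-S-\ln(dQ/dP)}dQ\ge\exp\Big(-TE[\rho U]-\sum_lN_lH_l\Big).$$

We average over the partitions and use convexity once more. By Eqs. (5) and (16),

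$$G\ge e^{-Az}.\tag{18}$$

It remains to prove the analogue of Marchal's bound [21],

$$z_l\le2y_l,\qquad0\le l\le k.\tag{19}$$

This is clear for $l=k$. The function $\chi(s)=e^{2-2/s}$ is convex on $(0,1]$, since $\chi''=4s^{-4}(1-s)\chi$. If Eq. (19) holds at level $l$, then

$$E_le^{-z_l}\ge E_l\chi(f_l)\ge\chi(E_lf_l)=e^{-2y_{l-1}/b_l},$$

which is Eq. (19) at level $l-1$. This completes the proof of Theorem 1. ∎

### E. Which switching rates give a tree

For independent Markov switching, the condition on $N_l$ is also necessary. Take any switching probabilities $0<\gamma_1\le\dots\le\gamma_k=1$. Let $m_l=1+(T-1)\gamma_l$ be the mean number of cells of level $l$, and put

$$\kappa=\max_l\langle N_l\rangle/m_l.$$

Since $q_l\le\min(1,2/(T\gamma_l))$, Theorem 1 applies with $n_l=m_l$, $A=\kappa$ and $B=3$.

Conversely, take labels uniform on $[0,1]$. Suppose that for some choice of $n_l$ we have $(1-G_*)/C\le1-G\le C(1-G_*)$ for all $U$. Let $U=\infty$ when $\omega_1,\dots,\omega_l\le\delta$, and $U=0$ otherwise. As $\delta\to0$, inclusion–exclusion gives

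$$1-G\sim\delta^l\langle N_l\rangle,\qquad 1-G_*\sim\delta^ln_l.$$

Thus $\langle N_l\rangle\le Cn_l$. The event $\omega_l\le\delta$ similarly gives $n_l\le Cm_l$. Hence $\kappa\le C^2$. A family of such models is therefore uniformly equivalent to tree models if and only if $\kappa$ stays bounded.

### F. Fractional moments, free energy and ground state

**Corollary.** *Assume Eq. (5) and $0<U<\infty$.*

*(a) For $0<p<1$ and $r>0$,*

$$\frac{\langle S_*^p\rangle}{B}\le\langle S^p\rangle\le2A\langle S_*^p\rangle,\qquad\langle S^{-r}\rangle\le B\langle S_*^{-r}\rangle.\tag{20}$$

*(b) There is $C=C(A,B)$ such that for every real $m$,*

$$\langle|\ln S-m|\rangle\le C\big(1+\langle|\ln S_*-m|\rangle\big).\tag{21}$$

*(c) Take a sequence of models with common $A,B$, any centerings $m_k$ and any scales $w_k\ge1$. Then $(\ln S-m_k)/w_k$ is tight if and only if $(\ln S_*-m_k)/w_k$ is tight. If $w_k\to\infty$, the same equivalence holds for convergence to zero in probability.*

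*(d) For any real measurable function $X(\omega)$, parts (b) and (c) hold with $\ln S$ and $\ln S_*$ replaced by the maxima of $X$ over times and over branches.*

*Proof.* For (a), apply Eq. (10) to $sU$. Integrate its first part against $s^{-p-1}ds$ and its second part against $s^{r-1}ds$.

For (b), let $\mathcal E$ be an independent standard exponential variable. Put $Y(S)=\ln S-\ln\mathcal E$, so that $P(Y(S)\le x)=G(e^{-x}U)$. By Eq. (10), the upper tail of $Y(S)$ is at most $2A$ times that of $Y(S_*)$, and its lower tail is at most $B$ times that of $Y(S_*)$. Integrate these bounds and use $\langle|\ln\mathcal E|\rangle<\infty$.

For (c), Eq. (9) shows that $G$ is uniformly close to $0$, or to $1$, exactly when $G_*$ is.

For (d), take $U=\infty$ on $\{X>x\}$ and $U=0$ elsewhere. Then $G$ and $G_*$ are the distribution functions of the two maxima, and the same arguments apply. ∎

Given the volatility, $Z$ is normal with variance $J^2S(2\beta)$. Eqs. (8) and (20) therefore determine $\langle|Z|^n\rangle$ for every real $0<n<2$, up to factors depending only on $a$ and $b$.

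### G. The four phases

Now let all levels of the MSM have the law of one variable $\epsilon$. Assume that $\langle|\epsilon|\rangle<\infty$ and that $\epsilon$ is not concentrated on an arithmetic progression. Assume also that

$$\langle e^{\beta\epsilon}\rangle=b^{\phi(\beta)}<\infty\quad(\beta\ge0),\qquad\theta\phi'(\theta)=1+\phi(\theta)\tag{22}$$

for some $\theta>0$. Define $f(\beta)=1+\phi(\beta)$ for $\beta\le\theta$ and $f(\beta)=\beta\phi'(\theta)$ for $\beta\ge\theta$. Put

$$F(\beta)=Vf(\beta)-\begin{cases}0,&\beta<\theta,\\ \frac12\ln V,&\beta=\theta,\\ \frac{3\beta}{2\theta}\ln V,&\beta>\theta.\end{cases}\tag{23}$$

Following [19], we allow an asymmetry $\langle x_t\rangle=e^{-\gamma V}$ with $\gamma\ge0$, and a large event:

$$Z=-e^{\eta V}+\sum_{t=1}^Tx_tu_t.\tag{24}$$

**Theorem 2.** *For fixed parameters and $k\to\infty$,*

$$\langle|\ln S(\beta)-F(\beta)|\rangle=O(1).\tag{25}$$

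*If $\eta\ne f(\beta)-\gamma$, then*

$$\Big\langle\Big|\ln|Z|-\max\big\{\tfrac12F(2\beta),\ F(\beta)-\gamma V,\ \eta V\big\}\Big|\Big\rangle=O(1).\tag{26}$$

*If the asymmetry or the large event is absent, its entry in the maximum and the condition on $\eta$ are omitted.*

*Proof.* Let $R_k$ be the tree partition function. The displacements $-\theta\epsilon+(1+\phi(\theta))\ln b$ define a non-lattice branching random walk that never dies out. By Eq. (22) it is in the boundary case: its first generation positions $v$ satisfy $\langle\sum e^{-v}\rangle=1$ and $\langle\sum ve^{-v}\rangle=0$. Moreover $\sum(1+v^2)e^{-v}$ has all moments.

Under these conditions $e^{-F(\beta)}R_k$ converges in law to a finite, strictly positive variable. For $\beta<\theta$ this is Biggins' theorem [4]. For $\beta=\theta$ it is the theorem of Aïdékon and Shi [5]. For $\beta>\theta$ it is Theorem 2.3 of Madaule [6].

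To pass from tightness to a bound in mean, we use the argument of Dekking and Host [27]. Write $R_{k+1}=\sum_ie^{\zeta_i}$, where $\zeta_i=\beta\epsilon_i+\ln R_k^{(i)}$ and $i$ runs over the children of the root. There are at least two children with probability $1-1/b$. Keeping the larger of the first two terms in that case gives

$$\langle\ln R_{k+1}\rangle\ge\beta\langle\epsilon\rangle+\langle\ln R_k\rangle+\tfrac12(1-1/b)\langle|\zeta_1-\zeta_2|\rangle.$$

Jensen's inequality in the last generation gives

$$\langle\ln R_{k+1}\rangle\le\langle\ln R_k\rangle+(1+\phi(\beta))\ln b.$$

Hence $\langle|\zeta_1-\zeta_2|\rangle$ is bounded. Conditioning on $R_k^{(1)}$ shows that $\langle|\ln R_k-\langle\ln R_k\rangle|\rangle$ is bounded too. Together with tightness this gives

$$\langle|\ln R_k-F(\beta)|\rangle=O(1).\tag{27}$$

Eq. (25) now follows from Eq. (21).

Given the volatility, $Z$ is normal with mean $a_1-a_2$ and standard deviation $s$, where

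$$a_1=e^{-\gamma V}S(\beta),\qquad a_2=e^{\eta V},\qquad s=J\sqrt{S(2\beta)}.$$

Thus $\ln|Z|$ differs from $\ln\max(|a_1-a_2|,s)$ by a variable whose absolute mean is bounded by a universal constant.

Replacing this maximum by $\max(a_1,a_2,s)$ changes the logarithm by at most $\ln2$, unless $1/2<a_1/a_2<2$. By Eq. (25) and Markov's inequality, that event has probability $O(1/V)$. On it the change is $O(V)$, because $S(\beta)\le\sqrt{TS(2\beta)}$. Applying Eq. (25) at $\beta$ and at $2\beta$ proves Eq. (26). ∎

With $\beta_c=\theta/2$, the phases have the following free energies.

| Phase | $\langle\ln\lvert Z\rvert\rangle$, up to $O(1)$ |
|---|---|
| Fisher zeros, $\beta<\beta_c$ | $\frac12V(1+\phi(2\beta))$ |
| Transition point, $\beta=\beta_c$ | $\frac12V(1+\phi(2\beta_c))-\frac14\ln V$ |
| Spin glass, $\beta>\beta_c$ | $V\beta\phi'(2\beta_c)-\frac{3\beta}{4\beta_c}\ln V$ |
| Paramagnetic, $\beta<2\beta_c$ | $V(1-\gamma+\phi(\beta))$ |
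| Ferromagnetic | $\eta V$ |

The terms linear in $V$ are those predicted in [19].

For the ground state, Aïdékon [7] proved that the maximum on the tree, centered by $V\phi'(\theta)-\frac3{2\theta}\ln V$, converges in law. By part (d) of the Corollary, $\max_tX(t)$ is tight around the same centering.

The REM has $T$ independent copies of $X(1)$. The sharp form of Cramér's theorem [28] gives

$$P\big(X(1)>V\phi'(\theta)+x\big)\asymp V^{-1/2}e^{-V-\theta x},\qquad x=O(\ln V).$$

Its maximum is therefore tight around $V\phi'(\theta)-\frac1{2\theta}\ln V$. Keeping only the largest term, for $\beta>\theta$ we obtain, in probability,

$$\ln S_{\rm REM}(\beta)\ge F(\beta)+\frac\beta\theta\ln V-O(1).\tag{28}$$

In the frozen phase, the identification of the MSM with the REM thus holds only at leading order.

### H. Shorter windows

Keep all $k$ levels, but sum over only $\lceil b^j\rceil$ times, where $j=\alpha k\le k$.

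The levels $l\le k-j$ switch at most $2ab/(b-1)$ times in total, on average. Each switch changes their sum by at most $2\langle|\epsilon|\rangle$ in absolute mean. Freezing these levels at their initial values therefore changes $\ln S$ by $O(1)$ in mean. The remaining levels form an MSM with $j$ levels, so

$$\langle\ln S(\beta)\rangle=(k-j)\beta\langle\epsilon\rangle+F(\beta)\big|_{V\to\alpha V}+O(1).\tag{29}$$

For centered $\epsilon$ the leading term is proportional to $\alpha$ at every temperature, and the freezing point does not depend on $\alpha$. This corrects Eqs. (40), (41) and (52)–(54) of [19]. Those formulas are the REM ones, in which the slow levels would take independent values inside the window.

### I. Non-logarithmic correlations

Let level $l$ have the law of $\sigma(l/k)\epsilon$. Here $\epsilon$ is as in Sec. II G, and $\sigma$ is positive, continuous and nonincreasing on $[0,1]$. If $\epsilon$ has finite variance, the covariance of $X$ at distance $e^{\alpha V}$ is

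$$k\operatorname{Var}(\epsilon)\int_0^{1-\alpha}\sigma(s)^2ds+o(k).$$

Unless $\sigma$ is constant, this is not linear in the logarithm of the distance. Gaussian landscapes with several logarithmic scales were considered in [29].

**Theorem 3.** *For this stationary model, with convergence in mean,*

$$\frac{\ln S(\beta)}V\longrightarrow\int_0^1f(\beta\sigma(s))\,ds.\tag{30}$$

*Proof.* By Eq. (21) it suffices to treat the tree partition function $R$, for which the usual fractional moment and superadditivity arguments apply. Put

$$\beta_l=\beta\sigma(l/k),\qquad p_l=\min(1,\theta/\beta_l),\qquad\Phi=\ln b\sum_lf(\beta_l).$$

Let $R^{(l)}$ be the partition function below a vertex of generation $l$, and write $\|R\|_p=\langle R^p\rangle^{1/p}$. Subadditivity of $x^{p_l}$ gives

$$\|R^{(l-1)}\|_{p_l}\le b^{(1+\phi(p_l\beta_l))/p_l}\|R^{(l)}\|_{p_l}=b^{f(\beta_l)}\|R^{(l)}\|_{p_l}.$$

Since $p_l$ is nondecreasing, iteration gives $\|R\|_{p_1}\le e^\Phi$. Hence $\langle(\ln R-\Phi)_+\rangle\le1/p_1=O(1)$.

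For the other direction, cut the levels into blocks of $j$ consecutive levels. By concavity of the logarithm, $\langle\ln R\rangle$ is at least the sum of the mean free energies of the blocks. For fixed $j$, a block's mean free energy is Lipschitz in its $j$ inverse temperatures, and the incomplete last block contributes $O(1)$. Therefore

$$\liminf_{k\to\infty}\frac{\langle\ln R\rangle}V\ge\int_0^1\frac{\langle\ln R_j(\beta\sigma(s))\rangle}{j\ln b}\,ds.$$

The integrand is bounded below uniformly in $j$, as one sees by keeping a single branch. Letting $j\to\infty$, Eq. (27) and Fatou's lemma give $\langle\ln R\rangle\ge\Phi-o(V)$. The two bounds imply $\langle|\ln R-\Phi|\rangle=o(V)$. ∎

The levels thus freeze one after another as $\beta$ grows from $\theta/\sigma(0)$ to $\theta/\sigma(1)$, as in the generalized REM [30].

Finer results transfer as well. For example, whenever Mallein's expansion $vk+wk^{1/3}+o(k^{1/3})$ for the maximum [31] applies to the tree, the Corollary gives it for the MSM with the same $v$ and $w$.

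## III. Continuous branching

### A. The model

The constant $A$ in Eq. (6) diverges as $b\to1$, so this limit needs a separate argument. We give one for a general correlation function.

Let $\xi$ be an integrable Lévy process with $\langle e^{\beta\xi(\tau)}\rangle=e^{\tau\phi(\beta)}<\infty$ for $\beta\ge0$. Let $K(r)$, $r=0,1,\dots$, be a convex sequence decreasing to zero. Then

$$K(r)=\sum_{m\ge1}(m-r)_+\nu_m,\qquad\nu_m=K(m-1)-2K(m)+K(m+1)\ge0.\tag{31}$$

Give every interval $I\subset\mathbb Z$ of $m$ points an independent variable $\xi_I$ distributed as $\xi(\nu_m)$, and put $X(t)=\sum_{I\ni t}\xi_I$. Two times at distance $r$ then share a total Lévy time $K(r)$. Define

$$c=\sup_rr\,[K(r)-K(r+1)].$$

The model of [19] is the limit of the MSM with $a=1$, $V$ fixed, $\ln b=\delta\to0$ and $\epsilon$ distributed as $\xi(\delta)$. It corresponds to

$$K(r)=\int_0^V\exp(-re^{-v})\,dv.\tag{32}$$

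Indeed, a level with rate $\lambda=e^{-v}$ has $I$ as a cell with probability $p_I=(1-e^{-\lambda})^2e^{-\lambda(m-1)}$. This is the second difference of $e^{-\lambda r}$. For finitely many real numbers $s_t$, the level contributes

$$\delta\sum_Ip_I\,\phi\Big(i\sum_{t\in I}s_t\Big)+O(\delta^2)$$

to the logarithm of the joint characteristic function. Summing over the levels gives Eq. (32). For this kernel $c\le1$, because $r\int_0^\infty e^{-r\lambda}(1-e^{-\lambda})\,d\lambda/\lambda\le1$.

### B. The comparison with a tree

Let $T=2^k$. Take the geometric tree of Sec. II B with mean offspring 2, and now label the root too. For a schedule $0=\tau_{-1}\le\tau_0\le\dots\le\tau_k$, give generation $l$ labels distributed as $\xi(\tau_l-\tau_{l-1})$. Call its partition function $R_\tau$.

Let $M_c=e^{\beta\xi(c)-c\phi(\beta)}$ be an independent multiplier. For a positive variable $R$, write $y_s(R)=1/\langle e^{-sR}\rangle-1$.

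**Theorem 4.** *With $\tau_l=K(2^{k-l}-1)$, for all $s>0$,*

$$e^{-2y_s(R_\tau)}\le\langle e^{-sS(\beta)}\rangle\le\frac4{4+y_s(M_cR_\tau)}.\tag{33}$$

*Proof.* For $a_i\ge0$ and any real random variable $\zeta$, Chebyshev's inequality for monotone functions gives

$$\prod_i\langle\exp(-a_ie^{\beta\zeta})\rangle\le\Big\langle\exp\Big(-\sum_ia_ie^{\beta\zeta}\Big)\Big\rangle.\tag{34}$$

So if a variable is shared by disjoint groups of sites, replacing it by independent copies lowers the Laplace transform.

For the lower bound, cut the intersection of each interval $I$ with the window into maximal dyadic blocks. Give each block an independent copy of $\xi_I$. After grouping the intervals with the same intersection, this takes finitely many applications of Eq. (34).

A block of $2^{k-l}$ points receives the noise of the intervals that contain it but not its parent. Their total Lévy time is $\tau_l-\tau_{l-1}$, and the whole window receives $\tau_0$. We have thus obtained the regular binary tree with schedule $\tau$. Its Laplace transform is $e^{-z}$ by Eq. (15), and Eq. (19) gives the lower bound.

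For the upper bound, assign to level $l\ge1$ the intervals with $2^{k-l}\le m<2^{k-l+1}$, and assign all longer intervals to level $0$. Let $\omega_l(t)$ be the sum of their variables at $t$. The levels are independent stationary processes. Moreover $\omega_l(t)$ and $\omega_l(t')$ are independent, except for a fraction at most $4\cdot2^{-l}$ of the pairs.

These properties suffice for the covariance estimate in Sec. II C. That proof therefore applies with $n_l=2^l$ and $B=4$, and gives

$$\langle e^{-sS}\rangle\le\frac4{4+y_s(R_{\tau'})},\qquad\tau'_l=\sum_{m\ge2^{k-l}}m\nu_m.$$

With $r=2^{k-l}-1$ we have $\tau'_l=K(r)+r[K(r)-K(r+1)]$. Thus $\tau'_l\le\tau_l+c$ and $\tau'_k=\tau_k$. It remains to show that any two schedules with these properties satisfy

$$\langle e^{-sR_{\tau'}}\rangle\le\langle e^{-sM_cR_\tau}\rangle.\tag{35}$$

Multiply the weight of each leaf of $R_{\tau'}$ by an independent copy of $M_c$. By Jensen's inequality this raises the Laplace transform. Apart from the factor $e^{-c\phi(\beta)}$, it changes $\tau'_k$ to $\tau_k+c$.

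Next raise $\tau'_l$ to $\tau_l+c$, successively for $l=k-1,\dots,0$. Each step replaces independent increments on siblings by a common increment, which raises the transform by Eq. (34). The final partition function has the law of $M_cR_\tau$. This proves Eq. (35). ∎

### C. The free energy

Take the kernel (32) with $V=k\ln2$. The function $\exp(-e^{-v})-1_{v>0}$ is integrable on the real line. Hence $K(r)=V-\ln(r+1)+O(1)$ for $0\le r<T$, and $\tau_l=l\ln2+O(1)$.

The schedule $l\ln2$ gives the tree $R_k$ of Sec. II G, with $b=2$ and $\epsilon=\xi(\ln2)$. Assume that this $\epsilon$ satisfies the hypotheses of that subsection.

Apply Eq. (35) to the two schedules in both directions, with a constant $c'$ independent of $k$. In the notation of Sec. II F, each of $Y(R_\tau)$ and $Y(R_k)$ stochastically dominates the other plus $\ln M_{c'}$. Since $\ln M_{c'}$ is integrable, Eq. (27) gives $\langle|Y(R_\tau)-F(\beta)|\rangle=O(1)$.

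By Eq. (33), the upper tail of $Y(S)$ is at most twice that of $Y(R_\tau)$. Its lower tail is at most four times that of $Y(M_cR_\tau)$. Integrating proves Eq. (25), and Eq. (26) follows as before. Thus Theorem 2 also holds for continuous branching, with $e^V$ a power of 2.

## IV. Conclusion

We have shown that a switching model is equivalent to a tree model whenever its cells satisfy Eq. (5), whatever the disorder. For independent Markov switching we characterized the rates for which such an equivalence holds.

The comparison proves the four-phase diagram proposed in [19] and sharpens it to a bounded error. It shows that the MSM has the logarithmic correction of the tree rather than that of the REM, and it corrects the predicted dependence on the window length. It also determines the fractional moments up to constants and gives solvable stationary models with non-logarithmic correlations.

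Since the comparison loses constant factors, it does not identify limit laws. It would be interesting to find out when the limit laws of the MSM can be written explicitly.
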